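\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HS}{\mathcal S_2}
\newcommand{\PB}{\mathcal P_{\mathcal B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The global structure of extremal maps between $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe globally the linear maps between arbitrary $C^*$-algebras whose adjoints send extreme points of the dual ball to extreme points. The range algebra is canonically a fibre product of four quotients over its abelianisation. On two of these the map is degenerate, and is given by a centre-valued pure state and a single module map. These two quotients are Fell algebras, and every separable Fell algebra occurs. On the other two the map is a matrix coefficient of a Hilbert module whose inner products are continuous on the pure states. If the domain is of type I, the inner products may be taken to be multipliers, and among separable domains this property characterises type I. These results sharpen the structure theorem of Labuschagne and Mascioni and supply the global description of the degenerate part which they left open.
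\end{abstract}

\section{Introduction}

Call a linear map $\psi:\A\to\B$ between $C^*$-algebras {\em extremal} if $\rho\circ\psi\in{\rm ext}(\A_1^*)$ for every $\rho\in{\rm ext}(\B_1^*)$. Between $C(K)$ spaces these are the composition operators with a unimodular weight. Part of the content of that statement is that the weight and the symbol are continuous. Our aim is to find the non-commutative counterpart of this continuity.

For unital algebras, Labuschagne and Mascioni [LM; Theorem 19], building on St\o rmer [St], determined the form of an extremal map in each irreducible representation of $\B$. They assembled the non-degenerate forms inside the weak closure of the reduced atomic representation. The degenerate forms were described one representation at a time, and they remarked that a more global description was desirable but might not exist. The later work known to us, such as [Ra] and [HR], concerns other spaces of operators.

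We improve their theorem in three respects, and require no units.
\begin{enumerate}
\item The decomposition is carried out by canonical ideals of $\B$ itself (Theorem 6). The central projection of $\B$ asserted in [LM; Theorem 19(c)] need not exist (Example 8), and these ideals take its place.
\item The degenerate part has a global description (Theorem 6). It lives on Fell algebras, and for separable algebras this is the only restriction (Theorem 9).
\item The non-degenerate part is a coefficient of a Hilbert module over an algebra $\B^c$ of continuous elements (Theorem 6). One would like to replace $\B^c$ by the multiplier algebra $M(\B)$. For separable $\A$, this can be done for all $\B$ and $\psi$ if and only if $\A$ is of type I (Theorem 13).
\end{enumerate}
Lemma 1 is essentially due to [LM]. The other borrowed ideas are credited where they occur.

Ideals are closed and two-sided, $\tilde\A$ is the unitisation of $\A$, and $\A^{\op}$ is the opposite algebra. Hilbert space inner products are linear in the first variable, and $yx^*$ is the operator $\ip{\cdot}{x}y$. The Hilbert--Schmidt class on $h$ is $\HS(h)$. Inner products of Hilbert modules are written $(\cdot|\cdot)$ and are linear in the second variable.

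We fix a representative $(\sigma,h_\sigma)$ of each point of the spectrum $\hat\B$, and recall that $\sigma\mapsto\|\sigma(b)\|$ is lower semicontinuous. We put $\B_{\at}=\prod_\sigma B(h_\sigma)$, so that $\B\subset M(\B)\subset\B_{\at}$. The pure states $f\in\PB$ are vector states, and as such are defined on $\B_{\at}$. The set $\PB$ carries the weak$^*$ topology of $\B^*$. A positive element is {\em abelian} if it has rank at most one in every irreducible representation. A {\em Fell algebra} is one generated, as an ideal, by its abelian elements ([Pe; 6.1], [HKS; \S3]).

Two standard facts will be used repeatedly.

(F1) The elements of ${\rm ext}(\A_1^*)$ are the functionals $\ip{\pi(\cdot)\xi}{\eta}$, with $\pi$ irreducible and $\xi,\eta$ unit vectors. Those arising from inequivalent representations are at distance 2. For fixed $\pi$, the map $t\mapsto{\rm Tr}(\pi(\cdot)t)$ is isometric on the trace class. (See [LM; Lemmas 7--14], and adjoin a unit if necessary.)

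(F2) The ideal generated by a set $\mathcal E\subset\A_+$ has an increasing approximate unit of contractions which are finite sums $\sum y_ie_iy_i^*$, with $y_i\in\tilde\A$ and $e_i\in\mathcal E$. Indeed, the elements $r(r+1/n)^{-1}$, where $r$ is such a sum, provide one (cf.\ [Br; \S2]).

Continuity need not be assumed: if $\psi$ is extremal, then
\[
\|\psi(a)\|=\sup\{|\rho(\psi(a))|:\rho\in{\rm ext}(\B_1^*)\}\le\|a\|.
\]

\section{The four irreducible forms and their position in the spectrum}

Let $T:\A\to B(h)$ be linear. We say that $T$ has
\begin{itemize}
\item {\em form 1} if $T(a)=V^*\pi(a)U$, where $\pi$ is an irreducible representation on some $k$ and $U,V:h\to k$ are isometries;
\item {\em form 3} if $T(a)=W(\pi(a)w)$, where $\pi$ is an irreducible representation on some $k$, $w\in k$ is a unit vector, and $W:k\to\HS(h)$ is a coisometry.
\end{itemize}
It has {\em form 2}, respectively {\em form 4}, if it has form 1, respectively 3, as a map on $\A^{\op}$. Forms 3 and 4 are the degenerate forms of [LM].

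We include a short proof of the local classification, since we need it without units. The argument is of a kind familiar from the study of rank one preservers [We].

\head{Lemma 1} The functionals $T_{x,y}=\ip{T(\cdot)x}{y}$ belong to ${\rm ext}(\A_1^*)$ for all unit vectors $x,y\in h$ if and only if $T$ has one of the four forms. In form 1 the triple $(\pi,U,V)$ is unique up to unitary equivalence.

\head{Proof} In form 1 we have $T_{x,y}=\ip{\pi(\cdot)Ux}{Vy}$, and in form 3 we have $T_{x,y}=\ip{\pi(\cdot)w}{W^*(yx^*)}$. So sufficiency follows from (F1). Also by (F1), a map of form 1 determines the class of $\pi$ and then all the operators $(Ux)(Vy)^*$. Hence it determines $U$ and $V$ up to a common unimodular factor.

For necessity we may assume $\dim h\ge2$. We have $\|T\|\le1$, so $T_{x,y}$ is norm continuous on the connected set of pairs of unit vectors. By (F1) there is a single irreducible $\pi$ with $T_{x,y}={\rm Tr}(\pi(\cdot)S(x,y))$. Here $S$ is sesquilinear, and $S(x,y)$ has rank one and norm $\|x\|\|y\|$ for $x,y\ne0$.

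In a linear space of dimension at least two consisting of operators of rank at most one, the non-zero elements have either a common range or a common kernel, and not both. Apply this to $S(x,h)$. Each alternative is a closed condition on $x\in h\setminus\{0\}$, so by connectedness one of them holds for all $x$. The same is true with $x$ and $y$ interchanged. This leaves four cases. Transposing $\pi$ and $S$ replaces $\A$ by $\A^{\op}$ and exchanges the roles of ranges and kernels, so it is enough to treat two.

Suppose the range is independent of $y$ and the kernel is independent of $x$. Fix unit vectors $x_0,y_0$ and write $S(x_0,y_0)=\xi\eta^*$ with unit vectors $\xi,\eta$. Then $S(x,y_0)=(Ux)\eta^*$ and $S(x_0,y)=\xi(Vy)^*$ for linear isometries $U,V$. For fixed $y\ne0$, the injective linear maps $x\mapsto S(x,y)$ and $x\mapsto(Ux)(Vy)^*$ are pointwise proportional and agree at $x_0$. They are therefore equal, and $T$ has form 1.

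Suppose the range is independent of both variables. Then $S(x,y)=wL(x,y)^*$ for a fixed unit vector $w$, with $\|L(x,y)\|=\|x\|\|y\|$. Polarising in each variable gives
\[
\ip{L(x,y)}{L(x',y')}=\ip{x'}{x}\ip{y}{y'}.
\]
So $yx^*\mapsto L(x,y)$ extends to an isometry $W^*$ on $\HS(h)$, and $T$ has form 3. \eop

By (F1), a map $\psi:\A\to\B$ is thus extremal if and only if every $\sigma\psi$, $\sigma\in\hat\B$, has one of the four forms. The next lemma shows that the form can change only at a character.

\head{Lemma 2} Let $\psi$ be extremal, and let $\Sigma_j$ be the set of $\sigma\in\hat\B$ for which $\sigma\psi$ has form $j$. Each $\Sigma_j$ is closed, and for $i\ne j$ the intersection $\Sigma_i\cap\Sigma_j$ is the set of characters of $\B$.

\head{Proof} For a pair $a=(a_1,a_2)$ put
\[
c(a)=\|a_1^*a_1+a_2^*a_2\|,\qquad r(a)=\|a_1a_1^*+a_2a_2^*\|.
\]
For $p,q\in\{c,r\}$, say that $T$ satisfies $(p,q)$ if $q(Ta_1,Ta_2)\le p(a)$ for all pairs $a$. A map of form 1 is completely contractive, so it satisfies $(c,c)$ and $(r,r)$. A map of form 3 satisfies $(c,c)$ and $(c,r)$, because $\sum\|Ta_i\|^2\le\sum\|\pi(a_i)w\|^2\le c(a)$. Passing to $\A^{\op}$, we see that form 2 satisfies $(r,c)$ and $(c,r)$, and that form 4 satisfies $(r,c)$ and $(r,r)$.

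We claim that if $\dim h\ge2$, each form fails the other two inequalities. It suffices to treat forms 1 and 3. By Kaplansky's density theorem for $2\times2$ matrices, we may test the inequalities with arbitrary $t_i\in B(k)$ in place of $\pi(a_i)$. Let $e_1,e_2\in h$ be orthonormal, and put $b_i=e_ie_1^*$ and $b_i'=e_1e_i^*$. Then
\[
c(b)=r(b')=2,\qquad r(b)=c(b')=1.
\]
In form 1, the pair $t_i=Vb_iU^*$ violates $(r,c)$, and $t_i=Vb_i'U^*$ violates $(c,r)$. In form 3, the pairs $t_i=(W^*b_i)w^*$ and $t_i=(W^*b_i')w^*$ have $r(t)=1$, and violate $(r,c)$ and $(r,r)$ respectively. This proves the claim.

If $\sigma$ is a character, then $\sigma\psi$ has all four forms. Hence $\Sigma_j$ is precisely the set of $\sigma$ for which $\sigma\psi$ satisfies the two inequalities belonging to form $j$. By lower semicontinuity this set is closed. The assertion about intersections follows from the claim. \eop

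In particular, an extremal map is completely contractive exactly when $\Sigma_1=\hat\B$.

\section{A global characterisation of extremal maps}

We now glue the local data over each $\Sigma_j$, beginning with the non-degenerate forms. The coefficient algebra is a version of the algebra of continuous elements of Akemann and Shultz [AS].

For $x\in\B_{\at}$ and $f\in\PB$ put $\|x\|_f=f(x^*x)^{1/2}$. Let $\mathcal L$ be the set of $x\in\B_{\at}$ with the following property: for every $f\in\PB$ and $\epsilon>0$ there is $b\in\B$ such that $\|x-b\|_g<\epsilon$ for all $g$ in a neighbourhood of $f$. Put $\B^c=\mathcal L\cap\mathcal L^*$.

\head{Lemma 3} $\B^c$ is a $C^*$-algebra containing $M(\B)$, and $f\mapsto f(x)$ is continuous on $\PB$ for every $x\in\B^c$.

\head{Proof} The set $\mathcal L$ is a closed subspace, and the inequality $|g(x)-g(b)|\le\|x-b\|_g$ gives the continuity. If $m\in M(\B)$ and $e$ belongs to an approximate unit of $\B$, then $\|m-me\|_g\le\|m\|\|1-e\|_g$. For suitable $e$ this is small near a given $f$, so $m\in\mathcal L$.

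Let $x\in\mathcal L$ and $b\in\B$. We check that $xb\in\mathcal L$. If $f(b^*b)=0$, then $\|xb\|_g\le\|x\|\|b\|_g$ is small near $f$. Otherwise $g\mapsto g_b=g(b^*\cdot b)/g(b^*b)$ maps a neighbourhood of $f$ continuously into $\PB$, and we use the identity $\|xb-b'b\|_g=\|x-b'\|_{g_b}\|b\|_g$ for $b'\in\B$. Finally $\|xy-xb\|_g\le\|x\|\|y-b\|_g$, so $xy\in\mathcal L$ whenever $x,y\in\mathcal L$. \eop

Let $\D$ be a $C^*$-algebra with $M(\B)\subset\D\subset\B_{\at}$. We call $\psi:\A\to\B$ a {\em weighted composition over} $\D$ if
\[
\psi(a)=(v|\pi(a)u)\qquad\text{for all }a\in\A.
\]
Here $\pi$ is a representation of $\A$ by adjointable operators on a Hilbert $\D$-module $X$, the vectors $u,v\in X$ satisfy $(u|u)=(v|v)=1$, and $\A$ is required to act irreducibly on $X\otimes_\sigma h_\sigma$ for each $\sigma\in\hat\B$. If $\A$ and $\B=\D$ are $C(K)$ spaces, then $X\cong\B$, and this is the classical notion.

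Suppose every $\sigma\psi$ has form 1, with data $(\pi_\sigma,U_\sigma,V_\sigma)$ on $k_\sigma$. For $a\in\tilde\A$ define elements of $\B_{\at}$ by
\begin{equation}\label{moduli}
\varphi(a)=(U_\sigma^*\pi_\sigma(a)U_\sigma),\quad
\varphi'(a)=(V_\sigma^*\pi_\sigma(a)V_\sigma),\quad
\tilde\psi(a)=(V_\sigma^*\pi_\sigma(a)U_\sigma).
\end{equation}
By Lemma 1 they depend only on $\psi$. The map $\psi^\#(a)=\psi(a^*)^*$ has the same data with $U_\sigma$ and $V_\sigma$ interchanged. The next two lemmas adapt the argument behind Effros' theorem on the continuity of the absolute value of a functional [Ef].

\head{Lemma 4} A map $\psi$ is a weighted composition over $\D$ if and only if every $\sigma\psi$ has form 1 and the maps (\ref{moduli}) take values in $\D$. If every $\sigma\psi$ has form 1, these maps take values in $\B^c$.

\head{Proof} Given a weighted composition, the isometries $\zeta\mapsto u\otimes\zeta$ and $\zeta\mapsto v\otimes\zeta$ show that $\sigma\psi$ has form 1. The maps (\ref{moduli}) are then inner products in $X$.

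Conversely, put $u=(U_\sigma)$, $v=(V_\sigma)$ and $\pi=(\pi_\sigma)$. Let $X$ be the closed span of $\pi(\tilde\A)u\D$ and $\pi(\tilde\A)v\D$ in $\prod B(h_\sigma,k_\sigma)$. The inner product $(x|y)=(x_\sigma^*y_\sigma)$ takes values in $\D$, and $x\otimes\zeta\mapsto x_\sigma\zeta$ identifies $X\otimes_\sigma h_\sigma$ with $k_\sigma$. So $\psi$ is a weighted composition over $\D$.

For the last assertion, fix $f\in\PB$ and $\epsilon>0$. Since $\|f\circ\psi\|=1$, there is $a_0\in\A_1$ such that ${\rm Re}\,g(\psi(a_0))>1-\epsilon^2/2$ for all $g$ near $f$. If such a $g$ is given by the unit vector $y\in h_\sigma$, then
\[
\|U_\sigma y-\pi_\sigma(a_0)^*V_\sigma y\|^2\le2-2\,{\rm Re}\,g(\psi(a_0))<\epsilon^2.
\]
Applying $U_\sigma^*\pi_\sigma(a)$ and $V_\sigma^*$ in turn, we obtain
\[
\|\varphi(a)-\psi(a_0a^*)^*\|_g\le\|a\|\epsilon,\qquad
\|\tilde\psi(1)-\varphi'(a_0^*)\|_g\le\epsilon.
\]
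The first estimate shows that $\varphi(a)\in\mathcal L$. Applied to $\psi^\#$, it shows that $\varphi'(a)\in\mathcal L$. The second then gives $\tilde\psi(1)\in\mathcal L$ and, applied to $\psi^\#$, $\tilde\psi(1)^*\in\mathcal L$. As $\varphi$ and $\varphi'$ preserve adjoints, we are done. \eop

We turn to the degenerate forms. Let $\Z$ be the centre of $M(\B)$, identified with $C_b(\hat\B)$ by the Dauns--Hofmann theorem. A {\em centre-valued pure state} is a linear map $\omega:\A\to\Z$ such that each $\omega_\sigma=\omega(\cdot)(\sigma)$ is a pure state of $\A$. Its GNS module $E_\omega$ [Pa] is the Hausdorff completion of $\A\odot\Z$ for the inner product
\[
(a\otimes z|a'\otimes z')=\bar z\,\omega(a^*a')z'.
\]
Let $(\pi_\sigma,k_\sigma,w_\sigma)$ be the GNS triple of $\omega_\sigma$. The elements $\zeta\in E_\omega$ are sections of $(k_\sigma)$, with $(a\otimes z)(\sigma)=z(\sigma)\pi_\sigma(a)w_\sigma$ and $\|\zeta\|=\sup_\sigma\|\zeta(\sigma)\|$.

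We call $\psi$ a {\em Hilbert--Schmidt map} if
\[
\psi(a)=\Theta(a\otimes1)\qquad\text{for all }a\in\A,
\]
where $\omega$ is a centre-valued pure state and $\Theta:E_\omega\to\B$ is a $\Z$-module map which induces a coisometry of each fibre $k_\sigma$ onto $\HS(h_\sigma)$.

\head{Lemma 5} Every $\sigma\psi$ has form 3 if and only if $\psi$ is a Hilbert--Schmidt map. In that case $\omega$ and $\Theta$ are unique, and $\B$ is a Fell algebra.

\head{Proof} A Hilbert--Schmidt map has form 3 at each $\sigma$ by definition. Conversely, let $\sigma\psi(a)=W_\sigma(\pi_\sigma(a)w_\sigma)$ and put $\omega_\sigma=\ip{\pi_\sigma(\cdot)w_\sigma}{w_\sigma}$. Then
\begin{equation}\label{dom}
\|\sigma\psi(a)\|^2\le\|\sigma\psi(a)\|_2^2\le\omega_\sigma(a^*a).
\end{equation}

We claim that $\omega_\sigma$ is the only positive functional $\theta$ of norm at most one with $\|\sigma\psi(a)\|^2\le\theta(a^*a)$ for all $a$. Fix a unit vector $x\in h_\sigma$ and let $\rho=\ip{\sigma\psi(\cdot)x}{x}$. Choose $a_n\in\A_1$ with $\rho(a_n)\to1$. If $\theta$ is as described, with GNS vector $\xi$, then $\rho=\ip{\pi_\theta(\cdot)\xi}{\eta}$ for some $\eta$ of norm at most one. Now
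\[
\|\pi_\theta(a_n)^*\eta-\xi\|^2\le2-2\,{\rm Re}\,\rho(a_n)\to0,
\]
so $\theta(a)=\lim\rho(a_na)$. This determines $\theta$ and proves the claim.

Suppose $\sigma_\lambda\to\sigma$. By (\ref{dom}) and lower semicontinuity, every weak$^*$ cluster point $\theta$ of $(\omega_{\sigma_\lambda})$ satisfies $\|\sigma\psi(a)\|^2\le\theta(a^*a)$, and hence equals $\omega_\sigma$. So $\sigma\mapsto\omega_\sigma$ is continuous and defines a centre-valued pure state $\omega$.

For $\zeta=\sum a_i\otimes z_i$ put $\Theta\zeta=\sum z_i\psi(a_i)\in\B$. Then $\sigma(\Theta\zeta)=W_\sigma\zeta(\sigma)$. Thus $\Theta$ is well defined and contractive, and its extension to $E_\omega$ has the required properties. The claim shows that $\omega$ is unique, and $\Theta$ is then determined by $\psi$.

Finally, given $\sigma$, choose $a\in\A_1$ with $\|\sigma\psi(a)\|^2>\frac12$, and put $b=\psi(a)^*\psi(a)$. By (\ref{dom}), $b$ has trace at most one in every irreducible representation. So $(b-\frac12)_+$ is abelian, and it is non-zero at $\sigma$. Hence the abelian elements lie in no proper ideal. \eop

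To illustrate, let $\B=C(K,M_n)$ with $K$ compact. The Hilbert--Schmidt maps are then exactly the maps
\[
\psi(a)=\big[(\zeta_{ij}|a\otimes1)\big]_{i,j=1}^n,
\]
where the $\zeta_{ij}$ are $n^2$ orthonormal elements of some $E_\omega$. Such a formula clearly defines a Hilbert--Schmidt map. Conversely, put $\zeta_{ij}(\sigma)=W_\sigma^*e_{ij}$. The function
\[
\|\zeta_{ij}(\sigma)-\pi_\sigma(a)w_\sigma\|^2=1-2\,{\rm Re}\,\psi(a)_{ij}(\sigma)+\omega_\sigma(a^*a)
\]
is continuous, and can be made small at any given point by the choice of $a$. A partition of unity therefore shows that $\zeta_{ij}\in E_\omega$.

We can now state the characterisation.

\head{Theorem 6} Let $\A$ and $\B$ be $C^*$-algebras, $\C$ the commutator ideal of $\B$, and $\psi:\A\to\B$ a linear map. The following are equivalent:
\begin{enumerate}
\item[(a)] $\psi$ is extremal.
\item[(b)] For every $\sigma\in\hat\B$, the map $\sigma\psi$ has one of the four forms.
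\item[(c)] There are ideals $\J_1,\dots,\J_4$ of $\B$ with zero intersection such that the induced maps $\psi_j:\A\to\B_j=\B/\J_j$ have the following structure:
\begin{enumerate}
\item[1)] $\psi_1$ is a weighted composition over $\B_1^c$;
\item[2)] $\psi_2$, as a map on $\A^{\op}$, is a weighted composition over $\B_2^c$;
\item[3)] $\psi_3$ is a Hilbert--Schmidt map;
\item[4)] $\psi_4$, as a map on $\A^{\op}$, is a Hilbert--Schmidt map.
\end{enumerate}
\end{enumerate}
In this situation $\B_3$ and $\B_4$ are Fell algebras. There is exactly one choice of the ideals for which every $\J_j$ is contained in $\C$. For this choice, $\C$ is the direct sum of the ideals $\I_j=\bigcap_{i\ne j}\J_i$, and $\B$ is naturally the algebra of all $(b_1,\dots,b_4)\in\bigoplus\B_j$ whose four entries have the same image in $\B/\C$.

\head{Proof} The equivalence of (a) and (b) follows from Lemma 1 and (F1).

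{\bf (c) $\Rightarrow$ (b)}\quad Primitive ideals are prime, so each $\sigma$ annihilates some $\J_j$. By Lemmas 4 and 5, $\sigma\psi$ then has form $j$.

{\bf (b) $\Rightarrow$ (c)}\quad Let $\J_j=\bigcap_{\sigma\in\Sigma_j}\ker\sigma$. The sets $\Sigma_j$ cover $\hat\B$, so $\bigcap\J_j=0$. They are closed by Lemma 2, so $\hat\B_j=\Sigma_j$. Lemmas 4 and 5, applied to $\A$ and to $\A^{\op}$, now give 1)--4). Lemma 5 also gives the assertion about Fell algebras.

Let $\Sigma_0$ be the set of characters, which is the hull of $\C$. Since $\Sigma_0\subset\Sigma_j$, the ideals just constructed lie in $\C$. For any other such choice, the four hulls contain $\Sigma_0$, cover $\hat\B$, and lie in the respective $\Sigma_j$. The sets $\Sigma_j\setminus\Sigma_0$ are disjoint, so the hulls are the $\Sigma_j$. This proves uniqueness.

The spectrum of $\I_j$ is $\Sigma_j\setminus\Sigma_0$. These open sets partition $\hat\C$, so $\C=\bigoplus\I_j$, and the quotient map takes $\I_j$ isomorphically onto $\C/\J_j$. Given $(b_j)$ with a common image in $\B/\C$, lift that image to $b\in\B$. Choose $x_j\in\I_j$ such that $b+x_j$ maps to $b_j$. Then $b+\sum x_j$ maps to $(b_1,\dots,b_4)$. \eop

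\head{Corollary 7} Let $\psi$ be extremal, and take the canonical ideals of Theorem 6.
\begin{enumerate}
\item[(a)] If $\B$ has no characters, then $\B=\bigoplus\I_j$, so the four parts of $\psi$ are separated by central projections of $M(\B)$.
\item[(b)] If $\B$ has no non-zero abelian elements, or is unital with no finite-dimensional representations, then $\I_3=\I_4=0$. Thus every $\sigma\psi$ has form 1 or 2.
\item[(c)] If $\B$ is prime, then $\J_j=0$ for some $j$.
\end{enumerate}

\head{Proof} In (a) we have $\C=\B$. For (b), note that $\I_3$ and $\I_4$ are ideals of Fell algebras, so each contains a non-zero abelian element unless it is zero. Moreover, the unit of a unital Fell algebra lies in the algebraic ideal generated by finitely many abelian elements, so all its irreducible representations are finite-dimensional. In (c), at most one of the orthogonal ideals $\I_j$ is non-zero. \eop

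When characters are present, the projection separating the degenerate from the non-degenerate part in [LM; Theorem 19(c)] belongs to $\B_{\at}$, but in general not to $\B$.

\head{Example 8} Let $\B$ consist of the continuous functions $[-1,1]\to M_2$ which are diagonal at $0$. Let $\A$ consist of the norm continuous functions $F:[-1,0]\to B(\ell^2\oplus\ell^2)$ whose value at $0$ is of the form $a\oplus a$. Choose orthonormal vectors $e_1,e_2,p_t,q_t\in\ell^2$, where $p_t$ and $q_t$ depend continuously on $t\in(0,1]$ and tend weakly to zero as $t\to0$. Define isometries on $\mathbb C^2$ by $U(\alpha,\beta)=(\alpha e_1,\beta e_1)$ and $V(\alpha,\beta)=(\alpha e_1,\beta e_2)$, and put
\[
\psi(F)(t)=V^*F(t)U\quad(t\le0),\qquad
\psi(F)(t)=\begin{pmatrix}\ip{ae_1}{e_1}&\ip{ae_1}{p_t}\\ \ip{ae_1}{q_t}&\ip{ae_1}{e_2}\end{pmatrix}\quad(t>0).
\]
Then $\psi$ maps $\A$ into $\B$. It has form 1 for $t<0$ and form 3 for $t>0$, and the two characters at $0$ give extreme points. So $\psi$ is extremal, and by Lemma 2 both parts are genuinely present. Yet the only central projections of $\B$ are $0$ and $1$.

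\section{Sharpness: Fell algebras and type I domains}

It remains to ask whether more can be said about the algebras in Theorem 6. For the degenerate part, in the separable case, it cannot.

\head{Theorem 9} A separable $C^*$-algebra $\B$ receives a Hilbert--Schmidt map from some $C^*$-algebra if and only if it is a Fell algebra. In that case it receives one from every $\A$ which has an irreducible representation on $\ell^2$.

\head{Proof} Necessity is part of Lemma 5. Let $\B$ be a separable Fell algebra. On $H=\bigoplus_\sigma\HS(h_\sigma)$, the left and right multiplications $L_b,R_b$ ($b\in\tilde\B$) generate a separable unital $C^*$-algebra $\mathcal F$.

If $e\in\B$ is abelian, then $\theta_e=L_eR_e$ acts on $\HS(h_\sigma)$ as $m\mapsto\ip{m}{\sigma(e)}\sigma(e)$. For each $y\in\mathcal F$ there is $b\in\B$ with $\sigma(b)=y(\sigma(e))$ for all $\sigma$. This is clear when $y$ is a finite sum of products $L_{b'}R_{b''}$, and it passes to limits because $\|y(\sigma(e))\|\le\|y\|\|e\|$. For this $b$, the operator $y\theta_ey^*$ acts on $\HS(h_\sigma)$ as $m\mapsto\ip{m}{\sigma(b)}\sigma(b)$.

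Let $\J$ be the ideal of $\mathcal F$ generated by the $\theta_e$. It acts non-degenerately on $H$, since each $\sigma$ is non-zero on some abelian element. Let $t$ be a strictly positive element of $\J$. As in [Br; \S2], put $s_0=0$ and
\[
s_n=s_{n-1}+(1-s_{n-1})^{1/2}r_n(1-s_{n-1})^{1/2},
\]
where $r_n$ is taken from the approximate unit (F2) of $\J$. Since
\[
1-s_n=(1-s_{n-1})^{1/2}(1-r_n)(1-s_{n-1})^{1/2},
\]
we have $s_n\le1$, and we can choose $r_n$ so that $\|t(1-s_n)t\|<1/n$. Then $s_n$ increases strongly to $1$.

Each $s_n-s_{n-1}$ is a finite sum of operators $y\theta_ey^*$. Enumerating the corresponding elements $b$, we obtain a sequence $(b_i)$ in $\B$ with
\[
\sum_i|\ip{m}{\sigma(b_i)}|^2=\|m\|_2^2\qquad(\sigma\in\hat\B,\ m\in\HS(h_\sigma)).
\]
Thus $\lambda\mapsto\sum\lambda_i\sigma(b_i)$ is a coisometry of $\ell^2$ onto $\HS(h_\sigma)$ for every $\sigma$. In particular $\|\sum\lambda_ib_i\|\le\|\lambda\|$ for finite sums, so $W\lambda=\sum\lambda_ib_i$ converges in $\B$ for all $\lambda\in\ell^2$. If $\pi$ is an irreducible representation of $\A$ on $\ell^2$ and $w$ is a unit vector, then $\psi(a)=W(\pi(a)w)$ has form 3 at every $\sigma$. Now apply Lemma 5. \eop

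For the non-degenerate part, the question is whether $\B^c$ may be replaced by $M(\B)$. In the next two lemmas we assume that {\em $\A$ is of type I and every $\sigma\psi$ has form 1}. Let $\tau$ be a non-degenerate representation of $\B$ on $H$. A {\em dilation} of $\tau\psi$ is a triple $(\varrho,U,V)$, consisting of a representation $\varrho$ of $\A$ on some $K$ and contractions $U,V:H\to K$, such that $\tau\psi=V^*\varrho(\cdot)U$.

\head{Lemma 10} In every dilation, $U$ and $V$ are isometries.

\head{Proof} By passing to $\psi^\#$, it suffices to treat $U$. Suppose $P=1-U^*U\ne0$. Let $\J\ne\B$ be the largest ideal with $P\tau(\J)=0$. Then $P$ is supported on $(\tau(\J)H)^\perp$. Restricting $\tau$, $U$ and $V$ to this subspace and replacing $\B$ by $\B/\J$, we may assume that $\B\ne0$ and $\J=0$. We shall reach a contradiction by finding a non-zero ideal $\J_0$ with $P\tau(\J_0)=0$.

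Since $\A$ is of type I, its quotient by $\bigcap_\sigma\ker\pi_\sigma$ contains a non-zero abelian element. Lift it to $e\in\A_+$. Every $\pi_\sigma(e)$ has rank at most one, and some $\pi_\sigma(e)$ is non-zero. Let $\J_0\ne0$ be the ideal generated by $\psi(\A e\A)$. It is densely spanned by elements $b$ of rank at most one at every $\sigma$, and for these $bb^*$ is abelian. So it is enough to show that $P\tau(d)=0$ for each abelian $d\in\J_0$.

Put $\Omega=\{\sigma:\sigma(d)\ne0\}$, so that $\overline{d\B d}=C_0(\Omega)$. For $\sigma\in\Omega$ we have $\pi_\sigma(e)\ne0$. Choose unit vectors $x_\sigma$ and $w_\sigma$ in the ranges of $\sigma(d)$ and $\pi_\sigma(e)$. The pure states $f_\sigma=\ip{\sigma(\cdot)x_\sigma}{x_\sigma}$ depend continuously on $\sigma$, since $f_\sigma(b)=(dbd)(\sigma)/d(\sigma)^2$. For elements $a_i\in\overline{\A e}$ put
\[
\alpha_i(\sigma)=\ip{U_\sigma x_\sigma}{\pi_\sigma(a_i)w_\sigma},\qquad
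\beta_i(\sigma)=\ip{V_\sigma x_\sigma}{\pi_\sigma(a_i)w_\sigma}.
\]
Since $\pi_\sigma(a_i)=(\pi_\sigma(a_i)w_\sigma)w_\sigma^*$, we have
\[
\alpha_j\bar\beta_i=f_\sigma(\psi(a_ia_j^*)),\quad
\alpha_j\bar\alpha_i=f_\sigma(\varphi(a_ia_j^*)),\quad
\beta_j\bar\beta_i=f_\sigma(\varphi'(a_ia_j^*)).
\]
By Lemmas 3 and 4, all these products are continuous on $\Omega$.

Fix a contraction $a_0\in\overline{\A e}$, a function $\chi\in C_c(\Omega)$, and $0<\epsilon<1$. Let $(r_\lambda)$ be the approximate unit (F2) of the ideal generated by $e$. The contractions
\[
a_0a_0^*+(1-a_0a_0^*)^{1/2}r_\lambda(1-a_0a_0^*)^{1/2}
\]
increase strongly to $1$ in each $\pi_\sigma$, $\sigma\in\Omega$. By Dini's theorem we therefore find $a_1,\dots,a_n\in\overline{\A e}$ such that
\[
\sum_{i=0}^na_ia_i^*\le1,\qquad
\sum_{i=0}^n|\alpha_i|^2>1-\epsilon\quad\text{and}\quad
\sum_{i=0}^n|\beta_i|^2>1-\epsilon\quad\text{on }{\rm supp}\,\chi.
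\]
The last two sums are at most $1$ everywhere. The functions $p_j=\chi\alpha_j\bar\beta_0$, $q_i=\chi\beta_i\bar\beta_0$ and $m=|\chi\beta_0|^2$ belong to $C_0(\Omega)\subset\B$. For $0\le i,j\le n$ put
\[
F_{ij}=\varrho(a_j)^*U\tau(q_i),\qquad G_{ij}=\varrho(a_i)^*V\tau(p_j).
\]
Then
\begin{align*}
\sum F_{ij}^*F_{ij}&\le\sum_i\tau(q_i)^*(1-P)\tau(q_i)\le\tau(m)-\tau(q_0)^*P\tau(q_0),\\
\sum G_{ij}^*G_{ij}&\le\tau(m),\\
\sum G_{ij}^*F_{ij}&=\sum\tau\big(\bar p_j\psi(a_ia_j^*)q_i\big)
=\tau\Big(m\sum_j|\alpha_j|^2\sum_i|\beta_i|^2\Big)\ge(1-\epsilon)^2\tau(m).
\end{align*}
Expanding $\sum(F_{ij}-G_{ij})^*(F_{ij}-G_{ij})\ge0$ gives $\tau(q_0)^*P\tau(q_0)\le4\epsilon\,\tau(m)$. Neither $m$ nor $q_0=\chi|\beta_0|^2$ depends on $\epsilon$, so $P\tau(q_0)=0$. As $a_0$ and $\chi$ vary, the functions $q_0$ have no common zero in $\Omega$. Hence $P\tau(C_0(\Omega))=0$, and in particular $P\tau(d)=0$. \eop

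\head{Lemma 11} The maps (\ref{moduli}) take values in $M(\B)$.

\head{Proof} Let $(\varrho,U,V)$ be a dilation, and let $Q$ be the projection onto the closed span $[\varrho(\A)VH]$. Then $(\varrho,QU,V)$ is also a dilation. So $QU$ is an isometry by Lemma 10, and therefore
\begin{equation}\label{incl}
UH\subset[\varrho(\A)VH].
\end{equation}
Given two dilations of $\tau\psi$, put $\varrho=\varrho_1\oplus\varrho_2$, $V=2^{-1/2}(V_1,V_2)$ and $U_\pm=2^{-1/2}(U_1,\pm U_2)$. Then $(\varrho,U_+,V)$ is a dilation, while $V^*\varrho(\cdot)U_-=0$. By (\ref{incl}) we get $U_-^*\varrho(\cdot)U_+=0$, that is,
\begin{equation}\label{uniq}
U_1^*\varrho_1(\cdot)U_1=U_2^*\varrho_2(\cdot)U_2.
\end{equation}

Now let $\tau$ be the universal representation of $\B^c$, acting on $H$. Tensoring the module of Lemma 4 with $\tau$ gives a representation $\varrho$ and isometries $U,V$ such that $V^*\varrho(\cdot)U=\tau\tilde\psi$ and $U^*\varrho(\cdot)U=\tau\varphi$. Let $\mathcal N$ be the weak closure of $\tau(\B)$, and let $p$ be its unit. Restriction to $pH$ yields a dilation, so $UpH\subset[\varrho(\A)VpH]$. The latter space is invariant under $\varrho(\A)$. It is orthogonal to $U(1-p)H$, because $\tau\psi(\A)(1-p)=0$. Hence $(1-p)\tau\varphi(a)p=0$ for $a\in\A$.

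If $w$ is a unitary on $pH$ commuting with $\mathcal N$, then $(\varrho,Uw,Vw)$ is another dilation. By (\ref{uniq}), $w$ commutes with $p\tau\varphi(a)p$. Thus $\tau\varphi(a)p\in\mathcal N$. Also, if $(e_\lambda)$ is an approximate unit of $\A$, then $\varrho(e_\lambda)Up\to Up$ strongly. So $\tau\tilde\psi(1)p=\lim\tau\psi(e_\lambda)\in\mathcal N$.

Consequently $\tau(xb)\in\mathcal N$ for $b\in\B$ and $x=\varphi(a)$ or $x=\tilde\psi(1)$. Since $\tau$ is universal, $xb$ lies in the weak closure of $\B$ in $\B^c$, which is $\B$. Applying this to $\psi^\#$ gives the same conclusion for $x=\varphi'(a)$ and $x=\tilde\psi(1)^*$. The elements concerned form a self-adjoint set, so they are multipliers. \eop

Outside type I, Lemma 10 fails. A property of all irreducible representations is then lost in a direct integral, much as in the counterexample of Bilich and Dor-On to Arveson's hyperrigidity conjecture [BD]. Our construction rests on a renewal process with a heavy tail.

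\head{Lemma 12} There exist an ergodic invertible measure preserving transformation $T$ of a standard non-atomic infinite $\sigma$-finite measure space $Y$, unit vectors $\xi,\eta\in L^2(Y)$, and a measurable function $g:Y\to[\frac12,\frac32]$ such that
\[
\int(g\circ T^n)|\xi|^2=1,\qquad\int(g\circ T^n)^{-1}|\eta|^2<1\qquad\text{for all }n\in\mathbb Z.
\]

\head{Proof} Define $q_n$ by $\sum q_nz^n=(1-z)^{-3/4}$. Then $1=q_0>q_1>\cdots$ and $q_n\asymp(n+1)^{-1/4}$. Let $L_i$ and $s_i$ ($i\in\mathbb Z$) be independent random variables, where $L_i$ is a positive integer with $\mathbb P(L_i>n)=q_n$, and $s_i$ is a fair sign. Define $t_i$ by $t_0=0$ and $t_{i+1}-t_i=L_i$.

Let $u_k$ be the probability that $k\ge0$ is one of the $t_i$. Decomposing according to the last $t_i\le n$ gives $\sum_{k=0}^nu_kq_{n-k}=1$. So $\sum u_kz^k=(1-z)^{-1/4}$ and $u_k\asymp(k+1)^{-3/4}$. Since
\[
\sum_{k=0}^n(k+1)^{-3/4}(n-k+1)^{-3/4}=O((n+1)^{-1/2}),
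\]
there is $C\ge1$ with $\sum_{k=0}^nu_kq_{n-k}^3\le Cq_n^2$ for all $n\ge0$.

Fix $0<c<1/(4C)$ and put $\delta(l)=cq_{l-1}$. Then
\begin{equation}\label{tails}
\mathbb E[\delta(L_0);L_0>n]=c\sum_{l>n}q_{l-1}(q_{l-1}-q_l)\ge\tfrac c2q_n^2,\qquad
\mathbb E[\delta(L_0)^2;L_0>n]\le c^2q_n^3.
\end{equation}

Let $(Y,T)$ be the tower of height $L_0$ over the Bernoulli shift of the sequences $y=(s_i,L_i)_{i\in\mathbb Z}$. Thus $Y=\{(y,j):0\le j<L_0(y)\}$, and $T$ increases $j$ by one, except at the top, where it shifts $y$ and returns to the base. The transformation $T$ is ergodic and measure preserving, and $Y$ has measure $\sum q_n=\infty$. Put $g(y,j)=1+s_0\delta(L_0)$. Let $\xi$ be the indicator of the base, and let $\eta$ be twice the indicator of the part of the base on which $s_0=s_{-1}=1$.

On the base we have $g\circ T^n=1+s_N\delta(L_N)$, where $N$ is defined by $t_N\le n<t_{N+1}$. Since $N$ depends only on the lengths, the first integral equals $1$.

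For the second, let $n\ge0$. If $N=0$, then $s_N=1$. If $N\ge1$, then $s_N$ is still a fair sign, and averaging over it gives $1/(1-\delta(L_N)^2)$. As $\delta\le\frac12$, the estimates (\ref{tails}) yield
\begin{align*}
\int(g\circ T^n)^{-1}|\eta|^2-1
&\le-\tfrac23\,\mathbb E[\delta(L_0);L_0>n]+\tfrac43\sum_{k=0}^nu_k\,\mathbb E[\delta(L_0)^2;L_0>n-k]\\
&\le\big(-\tfrac c3+\tfrac43Cc^2\big)q_n^2<0.
\end{align*}
For $n<0$ the same computation applies to the blocks $-1,-2,\dots$, with $-n-1$ in place of $n$. \eop

Recall from [AS] that a unital algebra $\B$ is {\em perfect} if it contains every $x\in\B_{\at}$ for which $x$, $x^*x$ and $xx^*$ are continuous on $\PB$. A separable unital algebra is perfect exactly when all weak$^*$ limits of its pure states are atomic [AAP].

\head{Theorem 13}
\begin{enumerate}
\item[(a)] If $\A$ is of type I, or if $\B$ is unital and perfect, then every completely contractive extremal map $\A\to\B$ is a weighted composition over $M(\B)$. In particular, for $\A$ of type I one may replace $\B_j^c$ by $M(\B_j)$ in Theorem 6.
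\item[(b)] If $\A$ is separable and not of type I, then there are a separable unital algebra $\B$ and a completely contractive extremal map $\A\to\B$ which is not a weighted composition over $\B$. One may take $\B$ to be an extension of a commutative algebra by the compact operators.
\end{enumerate}

\head{Proof} (a) By Lemma 2, every $\sigma\psi$ has form 1. If $\A$ is of type I, apply Lemmas 4 and 11; note that $\A^{\op}$ is also of type I. If $\B$ is unital and perfect, then $\B^c=\B$ by Lemma 3, and Lemma 4 applies.

(b) We use two published theorems.
\begin{itemize}
\item Mar\'echal's refinement of Glimm's theorem [Ma]: a separable $C^*$-algebra which is not of type I admits a $*$-homomorphism onto a weakly dense subalgebra of any given infinite hyperfinite factor with separable predual.
\item Voiculescu's theorem [Da; II.5]: if two non-degenerate representations of a separable $C^*$-algebra on separable spaces have the same kernel, and their images contain no non-zero compact operators, then they are unitarily equivalent modulo the compact operators.
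\end{itemize}

{\bf Step 1: a map into a commutative algebra.} Take $Y,T,\xi,\eta,g$ from Lemma 12, and let $K=L^2(Y)\otimes\ell^2(\mathbb Z)$. Let $\kappa\zeta=\zeta\circ T^{-1}$ on $L^2(Y)$, and let $\lambda$ be the bilateral shift. The von Neumann algebra $\M$ generated by $L^\infty(Y)\otimes1$ and $\kappa\otimes\lambda$ is the crossed product $L^\infty(Y)\rtimes\mathbb Z$. It is an injective factor of type II$_\infty$, and hence hyperfinite [Co]. Choose a representation $\pi_0$ of $\A$ on $K$ with $\pi_0(\A)$ weakly dense in $\M$.

Identify $\ell^2(\mathbb Z)$ with $L^2(\mathbb T)$, so that $\lambda$ generates $L^\infty(\mathbb T)$. The algebra $1\otimes L^\infty(\mathbb T)$ commutes with $\M$. By ergodicity the two together generate $B(L^2(Y))\bar\otimes L^\infty(\mathbb T)$, so $1\otimes L^\infty(\mathbb T)$ is maximal abelian in $\M'$. Hence $\pi_0=\int^\oplus\pi_z\,dz$, with almost every $\pi_z$ irreducible [Di; \S8].

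By Lusin's theorem and separability, there is a compact set $\Gamma\subset\mathbb T$ of positive measure on which every $\pi_z$ is irreducible and $\rho_z=\ip{\pi_z(\cdot)\xi}{\eta}$ is weak$^*$ continuous. We may assume that $\Gamma$ is the support of Lebesgue measure restricted to $\Gamma$. Put $H=L^2(\Gamma)$, and define $U_0,V_0:H\to K$ by $U_0\zeta=\xi\otimes\zeta$ and $V_0\zeta=\eta\otimes\zeta$. Then $V_0^*\pi_0(a)U_0$ is multiplication by the continuous function $z\mapsto\rho_z(a)$.

{\bf Step 2: a defective dilation.} Let $G$ act on the $n$th summand of $K=\bigoplus_{\mathbb Z}L^2(Y)$ as multiplication by $g\circ T^{-n}$. Then $G\in\M'$. So $U_1=G^{1/2}U_0$ and $V_1=G^{-1/2}V_0$ satisfy
\[
V_1^*\pi_0(a)U_1=V_0^*\pi_0(a)U_0.
\]
The operators $U_1^*U_1$ and $V_1^*V_1$ are the compressions to $H$ of diagonal operators on $\ell^2(\mathbb Z)$, whose entries are the integrals of Lemma 12. Thus $U_1$ is an isometry, $V_1$ is a contraction, and $Q=(1-V_1^*V_1)^{1/2}$ is injective.

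{\bf Step 3: making the dilation irreducible.} The kernel of the factor representation $\pi_0$ is prime. As $\A$ is separable, it is the kernel of an irreducible representation $\varrho$. The algebra $\varrho(\A)$ contains no non-zero compact operator. For otherwise $\pi_0(\A)$ would have an ideal isomorphic to the compact operators, and $\M$ would be of type I. By Voiculescu's theorem, we may assume that $\varrho$ acts on $(K\oplus K)\otimes\ell^2$ and that
\[
\varrho(a)-(\pi_0(a)\oplus\pi_0(a))\otimes1\quad\text{is compact for all }a\in\A.
\]

Let $\B=C(\Gamma)\otimes1+\mathcal K(H\otimes\ell^2)$, where $\mathcal K$ denotes the compact operators. Its irreducible representations are the identity and the characters $z\in\Gamma$. For any isometry $R:H\to K$, the operators $U=(U_1,0)\otimes1$ and $V=(V_1,RQ)\otimes1$ are isometries. Put
\[
\psi_R(a)=V^*\varrho(a)U.
\]
Modulo the compact operators, this is $V_0^*\pi_0(a)U_0\otimes1$. So $\psi_R$ maps into $\B$, and its composition with the character $z$ is $\rho_z$. It therefore has form 1 at every point of $\hat\B$, and so is extremal and completely contractive.

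Suppose that $\psi_R$ is a weighted composition over $\B$. By Lemma 4, $\varphi'(a)\in\B$ for all $a\in\A$. The value of $\varphi'(a)$ at $z$ is $\ip{\pi_z(a)\eta}{\eta}$. Its value in the identity representation is $V^*\varrho(a)V$, which modulo the compact operators is
\[
\big(V_1^*\pi_0(a)V_1+QR^*\pi_0(a)RQ\big)\otimes1.
\]
An operator $t\otimes1$ is compact only if $t=0$. So the operator in brackets is multiplication by $z\mapsto\ip{\pi_z(a)\eta}{\eta}$, which does not involve $R$.

If this held for every $R$, then, as $Q$ has dense range, $R^*\pi_0(a)R$ would be independent of $R$. All vector states would then agree on $\M$, which is absurd. Hence some $\psi_R$ is not a weighted composition over $\B$. \eop

Theorem 13 determines the separable domains for which multipliers always suffice. On the side of the range it gives only a sufficient condition. We do not know whether every separable unital algebra which is not perfect receives a map as in (b).

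\end{document}
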